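# A proof of Helleseth's three-valued conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helleseth conjectured in 1976 that two $p$-ary m-sequences of period $p^n-1$ never have three-valued cross-correlation when $n$ is a power of $2$. This was known for $p=2$ and $p=3$. We prove it for every prime $p$. It follows from a sharp divisibility theorem: the values of a three-valued Weil sum of a binomial over $\mathbb F_{p^n}$ have $p$-adic valuation greater than $n/2$. We prove this more generally for character sums over subsets of abelian $p$-groups. The new ingredient is a twisted third moment, evaluated modulo $p$.

## 1. Introduction

Let $F$ be the field of order $q=p^n$, let $\psi$ be its canonical additive character, and let $d$ be a positive integer coprime to $q-1$. Put
$$W_{F,d}(a)=\sum_{x\in F}\psi(x^d-ax),\qquad V_{F,d}=\min_{a\in F}v_p\bigl(W_{F,d}(a)\bigr),$$
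where $v_p$ is the $p$-adic valuation with $v_p(p)=1$. The numbers $W_{F,d}(a)-1$, for $a\in F^\times$, are the cross-correlation values of an m-sequence of period $q-1$ with its decimation by $d$. We call $W_{F,d}$ *$k$-valued* if it takes exactly $k$ values on $F^\times$.

The exponent $d$ is *degenerate* over a subfield $K\subseteq F$ if it is congruent to a power of $p$ modulo $|K^\times|$. If $d$ is degenerate over $F$, then $W_{F,d}$ takes only the values $0$ and $q$. Otherwise it takes at least three values on $F^\times$ [He, Theorem 4.1].

**Conjecture** (Helleseth [He, Conjecture 5.2]). *If $n$ is a power of $2$, then $W_{F,d}$ is not three-valued.*

### Previous results

- Calderbank, McGuire, Poonen and Rubinstein [CMPR] excluded value sets of the form $\{0,\pm A\}$ for $p=2$. Aubry, Katz and Langevin [AKL, Corollary 1.5] did so for all $p$.
- Feng [Fe] proved the conjecture for $p=2$ assuming that one of the values is $0$. Katz [K12] showed that this assumption always holds, which settled $p=2$.
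- Katz [K15] settled $p=3$. For all $p$ and $n$, he showed that the nonzero values $A,B$ of a three-valued sum satisfy either $v_p(A),v_p(B)>n/2$, or $v_p(A)=v_p(B)=n/2$ with $|A-B|$ a power of $p$. He excluded the second alternative for $p\le 3$.
- The cases $n=1,2$ follow for all $p$ from [K12] and the theorem that Niho exponents are never three-valued ([HLR], [AKL, Theorem 1.9]).
- Katz and Langevin [KL] reduced the remaining cases to a conjecture on differential multiplicities.

For $p\geq5$ and $n=4,8,16,\dots$, the conjecture is the unresolved part of Open Problem 1 in the 2024 survey of Helleseth and Li [HL]. I know of no later progress on these cases.

### New results

**Theorem 1.** *Helleseth's conjecture holds for every prime $p$.*

This is a special case of a result valid for all $n$.

**Theorem 2.** *Suppose that $W_{F,d}$ is three-valued. Then:*

1. *$V_{F,d}>n/2$.*
2. *If $I\subset J$ are subfields of $F$ with $[J:I]=2$, and $d$ is degenerate over $I$, then $d$ is degenerate over $J$.*
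3. *If $2^s$ divides $n$, then $d$ is degenerate over the subfield of order $p^{2^s}$.*

Part (1) eliminates Katz's second alternative in every characteristic. Part (2) is [AKL, Theorem 1.4] with its hypothesis $B=-A$ removed.

We deduce Theorem 2 from a statement that involves no multiplicative structure.

**Theorem 3.** *Let $q=p^n$ with $n\geq1$. Let $G$ be an abelian group of order $q^2$, and let $\Gamma\subseteq G$ satisfy $0\in\Gamma$ and $|\Gamma|=q$. Suppose that, as $\chi$ runs over the nontrivial characters of $G$, the nonzero values of $\sum_{x\in\Gamma}\chi(x)$ are exactly two distinct rational integers $A$ and $B$. Then*
$$v_p(A)>n/2\qquad\text{and}\qquad v_p(B)>n/2 .$$

Taking $\Gamma$ to be a graph shows that Theorem 3 applies to the Walsh spectrum of any map $f\colon\mathbb F_p^n\to\mathbb F_p^n$ with $f(0)=0$. The map need not be a monomial or a permutation.

### Method

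Katz, Langevin, Lee and Sapozhnikov [KLLS, Theorem 3.1] proved that $V_{F,d}\le 2n/3$ for nondegenerate $d$. Their idea is to twist the third moment of the Weil sum, interpret it as a count of triples, and read that count modulo $p$.

Our argument resembles theirs, with a different twist. They change the coefficients of the three factors. We count triples on the graph of $x^d$ whose sum is a prescribed nonzero point, and we give each triple a linear weight. For $p\le3$, Katz's second alternative is excluded by a congruence for the ordinary third moment. The weighted count provides an obstruction for every odd $p$.

Section 2 contains this new argument. In Section 3, Steps 2, 3 and 5 adapt arguments of Feng [Fe], Katz [K15] and Katz–Langevin [KL] to general sets $\Gamma$. The proof of Theorem 3 is self-contained. The published results needed for Theorems 1 and 2 are stated in Section 4.

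## 2. A weighted count of triples

For a finite subset $\Gamma$ of an abelian group $G$, put
$$r(z)=\#\{(x,y)\in\Gamma^2: x+y=z\}.$$

**Lemma 4.** *For every $z\in G$, the following identity holds in $G$:*
$$\sum_{x\in\Gamma} r(z-x)\,(3x-z)=0. \tag{1}$$

*Proof.* Let $\mathcal T$ be the set of triples $(x_1,x_2,x_3)\in\Gamma^3$ with sum $z$. Exactly $r(z-x)$ of them have $x_1=x$, so the left side of (1) equals $\sum_{\mathcal T}(3x_1-z)$. The set $\mathcal T$ is invariant under permutations of the coordinates, so $\sum_{\mathcal T}x_1=\sum_{\mathcal T}x_2=\sum_{\mathcal T}x_3$. Hence the left side equals $\sum_{\mathcal T}(x_1+x_2+x_3-z)=0$. ∎

**Lemma 5.** *Let $p$ be a prime. Suppose that $0\in\Gamma$, that $\Gamma=-\Gamma$, and that $p$ divides $|\Gamma|$. Let $\varphi\colon G\to\mathbb F_p$ be a homomorphism, and let $z\in\Gamma$ satisfy $\varphi(z)\neq0$. If $m$ is an integer such that*
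$$r(z-x)\equiv m\pmod p\qquad\text{for all }x\in\Gamma\setminus\{z\},$$
*then $p$ divides $m$.*

*Proof.* Suppose first that $p$ is odd. Since $\Gamma=-\Gamma$, we have $\sum_{x\in\Gamma}\varphi(x)=0$. Since $p$ divides $|\Gamma|$, it follows that
$$\sum_{x\in\Gamma}\bigl(3\varphi(x)-\varphi(z)\bigr)=0 .$$
The term $x=z$ of this sum is $2\varphi(z)$, so the other terms add up to $-2\varphi(z)$.

Now apply $\varphi$ to (1). There the term $x=z$ vanishes, because $r(0)=|\Gamma|\equiv0\pmod p$. We obtain
$$0=m\sum_{x\in\Gamma\setminus\{z\}}\bigl(3\varphi(x)-\varphi(z)\bigr)=-2m\,\varphi(z)$$
in $\mathbb F_p$. Hence $p\mid m$.

Suppose next that $p=2$. Since $\varphi(z)\ne0$, the element $z$ is not of the form $2x$. So the involution $(x,y)\mapsto(y,x)$ has no fixed point among the pairs counted by $r(z)$, and $r(z)$ is even. Taking $x=0$ in the hypothesis gives $m\equiv r(z)\equiv0\pmod 2$. ∎

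## 3. Proof of Theorem 3

Assume that $A>B$. For $f\colon G\to\mathbb C$, write $\hat f(\chi)=\sum_x f(x)\chi(x)$. The inversion formula is
$$f(z)=q^{-2}\sum_\chi\hat f(\chi)\overline{\chi(z)}.$$
Let $g$ be the indicator function of $\Gamma$, so that $r=g*g$, and put $t=g*g*g$. The function $\hat g$ equals $q$ at the trivial character and lies in $\{0,A,B\}$ elsewhere.

### Step 1. Preliminaries

Since $\hat g$ is real, $\Gamma=-\Gamma$. In particular $r(0)=q$ and $r(-z)=r(z)$.

Inversion gives $\sum_\chi\hat g(\chi)=q^2g(0)=q^2$ and $\sum_\chi\hat g(\chi)^2=q^2r(0)=q^3$. Therefore $\sum_\chi\hat g(\chi)(q-\hat g(\chi))=0$, that is,
$$N_A\,A(q-A)+N_B\,B(q-B)=0,$$
where $N_A,N_B>0$ count the nontrivial characters with values $A$ and $B$. We have $B<A\le q$ and $B\neq0$, so the second term is nonzero. The first term is then nonzero and of the opposite sign. It follows that
$$B<0<A<q .$$

In particular, no nontrivial character is identically $1$ on $\Gamma$. Applying this to a character of order $p$, we obtain a homomorphism $\varphi\colon G\to\mathbb F_p$ and an element $z_1$ such that
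$$z_1\in\Gamma,\qquad\varphi(z_1)\neq0. \tag{2}$$

Let $\zeta$ be a primitive $q^2$-th root of unity. Every $\hat g(\chi)$ is congruent to $q$ modulo $1-\zeta$ in $\mathbb Z[\zeta]$, and $(1-\zeta)\mathbb Z[\zeta]\cap\mathbb Z=p\mathbb Z$. Hence
$$p\mid A,\qquad p\mid B. \tag{3}$$

### Step 2. Moment identities

Define
$$\sigma=A+B,\qquad m=-\frac{AB}{q},\qquad \lambda=\sigma+m,\qquad c=q-\lambda=\frac{(q-A)(q-B)}{q}.$$
By Step 1, $m>0$ and $c>0$. The function $\hat g(\hat g-A)(\hat g-B)$ equals $q^2c$ at the trivial character and vanishes elsewhere. By inversion,
$$t(z)=\sigma\, r(z)+mq\,g(z)+c\qquad(z\in G). \tag{4}$$
Since $mq=-AB$ is an integer, (4) shows that $c$ is an integer. Hence so are $\lambda$ and $m$.

Because $\Gamma=-\Gamma$, we have $\sum_{z\in\Gamma}r(z)=t(0)$. By (4), $t(0)=\lambda q+c=q+\lambda(q-1)$. Removing the term $r(0)=q$ gives
$$\sum_{z\in\Gamma\setminus\{0\}}r(z)=\lambda(q-1). \tag{5}$$
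Similarly, $\sum_{z\in G}r(z)^2=(g*g*g*g)(0)=\sum_{z\in\Gamma}t(z)$. By (4) and (5), this equals
$$\sigma\bigl(q+\lambda(q-1)\bigr)+mq^2+cq.$$
Subtracting $r(0)^2=q^2$ and using $\sigma+c-q=-m$, we get
$$\sum_{z\neq0}r(z)^2=(q-1)(\sigma\lambda+mq). \tag{6}$$

Put $h=r-\lambda g$. From (5), (6) and $\sum_{z\neq0}r(z)=q^2-q$, we obtain
$$\sum_{z\in\Gamma\setminus\{0\}}h(z)=0, \tag{7}$$
$$\sum_{z\neq0}h(z)=(q-1)c, \tag{8}$$
$$\sum_{z\neq0}h(z)^2=(q-1)(\sigma\lambda+mq-\lambda^2)=(q-1)cm. \tag{9}$$

### Step 3. Divisibility away from $p$

Write
$$A=p^a\alpha,\qquad -B=p^b\beta,\qquad A-B=p^e\gamma,$$
where $\alpha,\beta,\gamma$ are positive integers prime to $p$. Put $M=\alpha\beta\gamma$. We claim that
$$M\mid h(z)\qquad\text{for all }z\in G. \tag{10}$$

Inversion applied to $r-Bg$ gives
$$q^2\bigl(r(z)-Bg(z)\bigr)=q(q-B)+A(A-B)\sum_{\chi:\ \hat g(\chi)=A}\overline{\chi(z)} .$$
The last sum is an algebraic integer, and the equation shows that it is rational. So it is an integer, and
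$$q^2\bigl(r(z)-Bg(z)\bigr)\equiv q(q-B)\pmod{\alpha\gamma}. \tag{11}$$

Since $\sum_{z\ne0}r(z)=q^2-q<q^2-1$, there is a $z_0$ with $r(z_0)=0$. As $0\in\Gamma$, we also have $g(z_0)=0$. Taking $z=z_0$ in (11) gives $\alpha\gamma\mid q-B$. Then (11) gives $r(z)\equiv Bg(z)\equiv qg(z)\pmod{\alpha\gamma}$ for all $z$. The same argument with $A$ and $B$ exchanged gives $\beta\gamma\mid q-A$ and $r(z)\equiv qg(z)\pmod{\beta\gamma}$.

A prime dividing two of $\alpha,\beta,\gamma$ would divide all three. It would then divide both $B$ and $q-B$, hence $q$, which is impossible. So $\alpha,\beta,\gamma$ are pairwise coprime, and $M=\operatorname{lcm}(\alpha\gamma,\beta\gamma)$.

Thus $M$ divides every $r(z)-qg(z)$. It also divides $(q-A)(q-B)=qc$, and hence $c$. Since $h=(r-qg)+cg$, claim (10) follows.

By (10), $h(z)(h(z)-M)\geq0$ for every $z$. By (8) and (9),
$$\sum_{z\neq0}h(z)\bigl(h(z)-M\bigr)=(q-1)\,c\,(m-M). \tag{12}$$
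Therefore $m\geq M$. As $m=p^{a+b-n}\alpha\beta$, this says that
$$1\le\gamma\le p^{a+b-n}. \tag{13}$$

### Step 4. The case $a+b=n$ is impossible

Suppose that $a+b=n$. Then $\gamma=1$ by (13), and $m=\alpha\beta=M$ is prime to $p$. The right side of (12) vanishes, so $h(z)\in\{0,m\}$ for all $z\neq0$. By (7), $h$ then vanishes on $\Gamma\setminus\{0\}$. Thus
$$r(z)=\lambda\quad\text{for }z\in\Gamma\setminus\{0\},\qquad r(z)\in\{0,m\}\quad\text{for }z\notin\Gamma .$$
By (3), $\lambda=A+B+m\equiv m\pmod p$. Hence
$$r(z)\equiv m\pmod p\qquad\text{whenever }z\neq0\text{ and }r(z)>0. \tag{14}$$

Take $\varphi$ and $z_1$ as in (2), and let $x\in\Gamma\setminus\{z_1\}$. The element $z_1-x$ is nonzero, and it is the sum of the two elements $z_1$ and $-x$ of $\Gamma$. So (14) gives $r(z_1-x)\equiv m\pmod p$. Lemma 5 now shows that $p\mid m$, a contradiction.

Together with (13), this proves that $a+b>n$.

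### Step 5. Conclusion

If $a=b$, then $a=b>n/2$ by Step 4.

Otherwise, let $u=\min(a,b)$ and $w=\max(a,b)$. Then $e=u$. Also $A-B=|A|+|B|>p^w$, so $\gamma>p^{w-u}$. By (13), $w-u<u+w-n$. Hence $u>n/2$. ∎

## 4. Proofs of Theorems 1 and 2

We use three published results. Throughout, $\gcd(d,q-1)=1$.

**(R1)** (Katz [K12, Theorems 1.7 and 1.9].) If $W_{F,d}$ is three-valued, then $d\equiv1\pmod{p-1}$, the three values are rational integers, and one of them is $0$.

**(R2)** ([AKL, Corollary 4.2]; see also [KLLS, Lemma 2.7].) If $J$ is a subfield of $F$, then $V_{F,d}\le[F:J]\,V_{J,d}$.

**(R3)** ([AKL, Corollary 4.4].) If $I\subset J$ are subfields of $F$ with $[J:I]=2$, and $d$ is degenerate over $I$ but not over $J$, then $V_{J,d}=[I:\mathbb F_p]$.

*Proof of Theorem 2.* By (R1), the values of $W_{F,d}$ on $F^\times$ are $0,A,B$, where $A$ and $B$ are distinct nonzero integers. Take
$$G=F\times F,\qquad\Gamma=\{(x,x^d):x\in F\}.$$
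The characters of $G$ are $\chi_{a,b}(x,y)=\psi(by-ax)$ for $a,b\in F$.

If exactly one of $a,b$ is zero, the sum of $\chi_{a,b}$ over $\Gamma$ vanishes, because $x\mapsto x$ and $x\mapsto x^d$ permute $F$. If $ab\neq0$, the sum is $W_{F,d}(ab^{-1/d})$, where $1/d$ denotes the inverse of $d$ modulo $q-1$. So $\Gamma$ satisfies the hypotheses of Theorem 3. Since $W_{F,d}(0)=0$, that theorem gives part (1).

Suppose that part (2) fails for $I\subset J$. Then (R2) and (R3) give
$$V_{F,d}\le[F:J]\,[I:\mathbb F_p]=n/2,$$
which contradicts part (1).

By (R1), $d$ is degenerate over $\mathbb F_p$. Applying part (2) along the tower $\mathbb F_p\subset\mathbb F_{p^2}\subset\mathbb F_{p^4}\subset\dots\subset\mathbb F_{p^{2^s}}$ gives part (3). ∎

*Proof of Theorem 1.* Let $n=2^s$, and suppose that $W_{F,d}$ is three-valued. By Theorem 2(3), $d$ is degenerate over $F$. Then $W_{F,d}$ takes only the values $0$ and $q$, a contradiction. ∎

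## 5. Sharpness and consequences

We recall two classical families; see [AKL, Table 1] and [HL, Theorems 1, 3, 4 and 5].

- (Kasami, Welch, Trachtenberg, Helleseth.) Suppose that $n$ is not a power of $2$, and let $k$ be the largest power of $2$ dividing $n$. Then $d=p^{2k}-p^k+1$ gives a three-valued sum, with values $0$ and $\pm p^{(n+k)/2}$.
- (Niho, Helleseth.) If $n$ is even and $p^{n/2}\not\equiv2\pmod3$, then $d=2p^{n/2}-1$ gives a four-valued sum. The congruence condition always holds when $4\mid n$.

The first family has $V_{F,d}=\lfloor n/2\rfloor+1$ when $k\le2$. So the bounds in Theorem 2(1) and Theorem 3 are attained for every prime $p$ and every $n\ge3$ not divisible by $4$.

Combining both families with Theorem 1 and Helleseth's lower bound of three values gives the following.

**Corollary 6.** *Let $p$ be any prime. The field $F=\mathbb F_{p^n}$ admits a three-valued sum $W_{F,d}$ if and only if $n$ is not a power of $2$. For $n\geq3$, the least number of cross-correlation values of two cyclically distinct $p$-ary m-sequences of period $p^n-1$ is $4$ if $n$ is a power of $2$, and $3$ otherwise.*

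Theorem 2(1) and [KLLS, Theorem 3.1] together show that every three-valued sum satisfies
$$\frac n2<V_{F,d}\le\frac{2n}3 .$$
Our argument does not decide whether the two nonzero values must be opposite [K18, Conjecture 10.5]. It neither uses nor proves the conjectures of [KL] on differential multiplicities.

## References

[AKL] Y. Aubry, D. J. Katz and P. Langevin, *Cyclotomy of Weil sums of binomials*, J. Number Theory 154 (2015), 160–178. arXiv:1312.3889.

[CMPR] A. R. Calderbank, G. McGuire, B. Poonen and M. Rubinstein, *On a conjecture of Helleseth regarding pairs of binary m-sequences*, IEEE Trans. Inform. Theory 42 (1996), 988–990.

[Fe] T. Feng, *On cyclic codes of length $2^{2^r}-1$ with two zeros whose dual codes have three weights*, Des. Codes Cryptogr. 62 (2012), 253–258.

[He] T. Helleseth, *Some results about the cross-correlation function between two maximal linear sequences*, Discrete Math. 16 (1976), 209–232.

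[HL] T. Helleseth and C. Li, *An updated review on crosscorrelation of m-sequences*, arXiv:2407.16072 (2024).

[HLR] T. Helleseth, J. Lahtonen and P. Rosendahl, *On Niho type cross-correlation functions of m-sequences*, Finite Fields Appl. 13 (2007), 305–317.

[K12] D. J. Katz, *Weil sums of binomials, three-level cross-correlation, and a conjecture of Helleseth*, J. Combin. Theory Ser. A 119 (2012), 1644–1659.

[K15] D. J. Katz, *Divisibility of Weil sums of binomials*, Proc. Amer. Math. Soc. 143 (2015), 4623–4632. arXiv:1407.7923.

[K18] D. J. Katz, *Weil sums of binomials: properties, applications, and open problems*, arXiv:1805.10452 (2018).

[KL] D. J. Katz and P. Langevin, *New open problems related to old conjectures by Helleseth*, Cryptogr. Commun. 8 (2016), 175–189. arXiv:1412.8530.

[KLLS] D. J. Katz, P. Langevin, S. Lee and Y. Sapozhnikov, *The $p$-adic valuations of Weil sums of binomials*, J. Number Theory 181 (2017), 1–26.
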